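# Chaos in the three-dimensional stadium billiard at short distance between the cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Papenbrock's three-dimensional stadium, in which two perpendicular half-cylinders of radii $r_1,r_2$ are a distance $2a$ apart. We prove that it is completely hyperbolic and ergodic, with a Bernoulli return map, whenever $2a>\frac12\max(r_1,r_2)$. For equal radii this is half the distance at which each half of the billiard is defocusing by itself. In the same range all regular periodic orbits other than bouncing ball orbits are hyperbolic. That statement fails for every positive distance below $\frac13\max(r_1,r_2)$.

---

Chaos in a billiard can come from dispersing walls, as in Sinai's billiard [1], or from focusing walls followed by a long enough free flight, as in Bunimovich's stadium [2]. The second mechanism is delicate in three dimensions, where a wall focuses differently in different directions. Bunimovich and Rehacek [3] made it work with spherical caps. Papenbrock [4] proposed a convex table with two perpendicular half-cylinders and found two positive Lyapunov exponents numerically. Bunimovich and Del Magno proved hyperbolicity [5] and the Bernoulli property [6] for sufficiently separated cylinders. Wojtkowski [7] obtained hyperbolicity by viewing the table as a twisted product of two monotone planar systems. Related cylindrical billiards are discussed in [8].

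In this work we ask how close the cylinders may be. Suppose one cuts the table by a horizontal plane and requires each half to preserve the usual cone of diverging beams. As shown below Eq. (3), this forces $2a\ge(r_1+r_2)/2$. We take this barrier as our benchmark; we have not rechecked the particular constants printed in [5–7]. We pass it for all radii by using the flight along the axis of one cylinder to compensate for the focusing of the other.

Let the table consist of the box $|x|\le r_1$, $|y|\le r_2$, $|z|\le a$, a lower half-cylinder of radius $r_1$ with axis parallel to $y$, and an upper one of radius $r_2$ with axis parallel to $x$. Put $R=\max(r_1,r_2)$. We unfold the reflections at the flat walls and take $x$ modulo $4r_1$ and $y$ modulo $4r_2$. The particle then moves with unit velocity $v$ between two rows of half-cylinders, and the stadium flow is a finite factor of this motion. Neighboring half-cylinders meet along lines that we call *ridges*. A trajectory is *regular* if it avoids them.

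**Theorem 1.** *Let $2a>R/2$. The billiard flow is ergodic and has two positive Lyapunov exponents almost everywhere. The return map to upward crossings of the plane $z=0$ is Bernoulli. Every regular periodic orbit that crosses this plane is hyperbolic.*

**Theorem 2.** *Let $0<2a<R/3$. Infinitely many regular periodic orbits that cross $z=0$ have a pair of nonreal multipliers on the unit circle.*

We begin with the tangent map. Let $M=M_+\cup M_-$ be the set of upward and downward crossings of $z=0$. We use coordinates $X=(x,y)$ and $P=(p,q)=(v_x,v_y)$, and write $s=|v_z|>0$. The map $T$ to the next crossing is symplectic and preserves $\mu=dX\,dP$. A tangent vector $u$ is described by the deviations $J$ of position and $V$ of velocity, both perpendicular to $v$. We put $|u|^2=|J|^2+|V|^2$. One has $J\cdot V=\delta X\cdot\delta P$, and a free flight of duration $\tau$ increases this quantity by $\tau|V|^2$.

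Consider a *passage* through a lower half-cylinder of radius $r$. For an upper one, exchange $x$ and $y$. The speed $w=\sqrt{1-q^2}$ normal to the axis is conserved. The projected path makes $n$ reflections at a constant angle $\varphi\in(0,\pi/2]$ with the tangent. Measure $x$ from the axis, oriented so that the particle enters at $x\ge0$ and leaves at $x'\le0$. Primes refer to the exit. With $\sin\alpha=p/w$ and $\sin\alpha'=p'/w$, we have $s=w\cos\alpha$, $s'=w\cos\alpha'$ and

$$2n\varphi=\pi+\alpha+\alpha',\qquad x\cos\alpha=-x'\cos\alpha'=r\cos\varphi,\qquad |\alpha|,|\alpha'|\le\varphi. \tag{1}$$

The inequalities are strict for a regular passage. Conversely, a solution with strict inequalities describes a regular passage, because these determine $n$ from $\alpha$ and $\varphi$. We abbreviate

$$t=\cos\varphi\tan\alpha,\quad t'=\cos\varphi\tan\alpha',\quad \sigma=\frac{\sin\varphi}{2n},\quad \ell=2n\sin\varphi-t-t'.$$

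Note that $|t|,|t'|\le\sin\varphi$.

Let $e$ be a unit vector perpendicular to $v$ and to the axis, and let $f$ complete the frame. The components of $V$ are $E=w\,\delta\alpha$ and $F=\delta q/w$. At the exit they are $E'=w\,\delta\alpha'$ and the same $F$. Half a chord takes the time $d=r\sin\varphi/w$. From one chord midpoint to the next, the $f$-components fly freely and the $e$-components are multiplied, up to sign, by

$$\begin{pmatrix}1&d\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-2/d&1\end{pmatrix}\begin{pmatrix}1&d\\0&1\end{pmatrix}=-\begin{pmatrix}1&0\\2/d&1\end{pmatrix}.$$

At the midpoints, (1) gives

$$|J\cdot e|=|\delta(r\cos\varphi)|=d\,|E+E'|/2n. \tag{2}$$

The signed flight time from the entrance to the first midpoint is $-rt/w$, and that from the last midpoint to the exit is $-rt'/w$. A passage therefore changes $J\cdot V$ by $r\mathcal C/w$, where

$$\mathcal C=\sigma(E+E')^2-tE^2-t'E'^2+\ell F^2. \tag{3}$$

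For example, take $n=3$, $\alpha=\alpha'\to\pi/4$, $F=0$ and $E'=-E$. If a straight part of height $h_1$ is traversed before and after the passage, the total change is $2\sqrt2\,(h_1-r/2)E^2/w$. Each half by itself thus needs the height $r/2$, which is the barrier mentioned above.

To go below it, we distribute $\mathcal C$ between the two adjacent flights. We use forms

$$N=A\,(\theta F^2-|V|^2),\qquad 0\le A\le\tfrac12,\quad 2\le\theta\le4.$$

Put $\bar A=\max(A,\frac14)$. We call $N$ *admissible* for the angle $\alpha$ if $\sin^2\alpha\le K(1-\bar A)$, where either

$$\text{(I)}\quad K=1,\qquad\text{or}\qquad\text{(II)}\quad\theta\ge3,\quad K=\frac43\Big(1-\frac{\bar A-1/4}{\theta\bar A}\Big).$$

Every form with $A\le\frac14$ and $\theta\ge3$ is admissible, and in particular so is $N=0$. A form is also admissible of type (II) if

$$A\le k\,|\sin\alpha|\cos\alpha\quad\text{and}\quad(k,\theta)=(\tfrac67,\tfrac{27}8)\ \text{or}\ (\tfrac34,3). \tag{4}$$

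Indeed, $|\sin\alpha|\cos\alpha\le1-\frac34\sin^2\alpha$ gives $\sin^2\alpha\le\frac43(1-A/k)$. For $A>\frac14$ it remains to note that $(1-A)(A-\frac14)/A^2\le\frac9{16}\le\theta(1/k-1)$.

**Lemma 1.** *For a given velocity, let $N_1$ and $N_2$ be admissible forms for the lower and the upper cylinder. Then $\frac R2|V|^2+r_1N_1+r_2N_2\ge0$.*

*Proof.* The expression is affine in $(r_1,r_2)\in[0,R]^2$, and zero is admissible. It therefore suffices to treat $r_1=r_2=R$. Put $m=A_1+A_2-\frac12$. We must show that

$$\theta_1A_1(f_1\cdot V)^2+\theta_2A_2(f_2\cdot V)^2-m|V|^2\ge0.$$

We may assume $m>0$. Since $m\le\min(A_1,A_2)$, the trace is positive. Since $|f_1\cdot f_2|=|pq|/w_1w_2=|\sin\alpha_1\sin\alpha_2|$, the determinant is nonnegative exactly when

$$\Gamma_1\Gamma_2\ge\sin^2\alpha_1\sin^2\alpha_2,\qquad \Gamma_i=1-\frac{m}{\theta_iA_i}.$$

Both $\Gamma_i$ are positive and nonincreasing in $A_1$ and $A_2$, so we may assume $A_i=\bar A_i$.

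We claim that $\Gamma_1\ge K_1(1-A_2)$. For type (I) this follows from $m\le2A_1A_2$. For type (II) we have $\Gamma_1=\frac34K_1-(A_2-\frac14)/(\theta_1A_1)$ and $\theta_1A_1K_1\ge1$, which gives the claim. Likewise $\Gamma_2\ge K_2(1-A_1)$. Multiplying the two inequalities finishes the proof. ∎

**Lemma 2.** *For every solution of (1) with $s,s'>0$ there are forms $N,N'$, admissible for $\alpha,\alpha'$, such that $\mathcal C/w\ge N/s+N'/s'$. The form at an end where the angle equals $-\varphi$ is zero.*

*Proof.* Write $A=b\cos\alpha$ and $A'=b'\cos\alpha'$. We need

$$\sigma(E+E')^2+(b-t)E^2+(b'-t')E'^2\ge0, \tag{5}$$

$$(\theta-1)b+(\theta'-1)b'+t+t'\le2n\sin\varphi. \tag{6}$$

For $n=1$ take $b=b'=0$. Here $\alpha+\alpha'\le0$, so $t+t'\le0$. Thus (6) holds and the form (5) has positive trace. Its determinant is

$$tt'-\sigma(t+t')=\frac{\cos^2\varphi\,\cos^2\frac{\alpha-\alpha'}2}{\cos\alpha\cos\alpha'}\ge0.$$

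For $n\ge2$ assume by symmetry that $\alpha\ge\alpha'$. Put $\gamma=\frac\pi2-\varphi$, $\psi=\frac\pi2-\alpha$, $\psi'=\frac\pi2-\alpha'$, and write $t_+=\max(t,0)$. We use the first row of Table I that applies.

| case | condition | $b$ | $\theta$ | $b'$ | $\theta'$ |
|---|---|---|---|---|---|
| (a) | $\alpha\le\pi/4$ | $t_+$ | $2$ | $t'_+$ | $2$ |
| (b) | $\gamma\le\pi/12$ | $t$ | $3$ | $t'_+$ | $3$ |
| (c) | $\sin\gamma\le\frac67\sin\psi$ | $t$ | $27/8$ | $t'_+$ | $3$ |
| (d) | otherwise | $6t/7$ | $27/8$ | $(t'+t/3)_+$ | $2$ |

*Table I. Choice of the forms $N$ and $N'$ for $n\ge2$.*

The last assertion of the lemma can be read from the table, and (5) is evident in cases (a)–(c).

In case (a), a nonzero form has $A\le\sin\alpha\cos\alpha\le\frac12$ and $\sin^2\alpha\le\frac12$, so it is of type (I). The left side of (6) is at most $4\sin\varphi$. This case includes all $n\ge3$, for which (1) gives $\varphi\le\pi/4$.

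In the other cases $n=2$, $\psi<\pi/4$, $\psi+\psi'=4\gamma$ and $\gamma\le\psi\le2\gamma\le\psi'$. Put $\lambda=t/\sin\varphi=\tan\gamma\cot\psi$ and $\lambda'=t'_+/\sin\varphi$. If $\lambda'>0$, convexity gives $\tan\psi+\tan\psi'\ge2\tan2\gamma\ge4\tan\gamma$. Hence

$$\lambda'\le\lambda\le1,\qquad \lambda'\le\frac{\lambda}{4\lambda-1}\quad\text{if }\lambda\ge\tfrac12.$$

The last bound is convex in $\lambda$, so the estimates in (b) and (c) need checking only at endpoints.

In case (b), $A'\le A\le\sin\gamma\cos\gamma\le\frac14$, and (6) follows from $\lambda+\lambda'\le\frac43$.

In case (c), $N$ satisfies (4) with $k=\frac67$. If $N'\ne0$, it satisfies (4) with $k=\frac34$, because $\sin\gamma\le\sin\psi'/(2\cos\gamma)$. Also $\lambda\le\frac67$, so $\frac{27}8\lambda+3\lambda'\le\frac{81}{28}+\frac{18}{17}<4$. This gives (6).

In case (d), $N$ again satisfies (4). Inequality (5) follows from $\sigma\ge t/4$ and

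$$\tfrac14(E+E')^2-\tfrac17E^2+\tfrac13E'^2=\tfrac1{84}(3E+7E')^2.$$

The ratio $\sin(4\psi/5)/\sin\psi$ increases on $(0,\pi/4]$ and stays below $6/7$. Therefore $\psi<5\gamma/4$, and $11\pi/48<11\gamma/4<\psi'<3\pi/4$. The ratio $\tan(4\psi'/11)/\tan\psi'$ decreases on $(0,\pi/2)$, so

$$\lambda'\le\tan(\pi/12)/\tan(11\pi/48)<0.31.$$

The left side of (6) is thus at most $(\frac{57}{28}+\frac43+0.62)\sin\varphi<4\sin\varphi$.

It remains to see that $N'$ is of type (I). We have $b'<0.65<\sin\psi'$, so $\bar A'\le\cos^2\alpha'$. If $\psi'\ge\pi/2$, then $A'\le\frac13$. Otherwise $A'\le\frac4{11}\psi'\cos\psi'+\frac13\sin\psi'$. This function is concave on $[0,\pi/2]$. At $\pi/3$ its value is below $0.48$ and its slope lies in $(0,0.02)$. Hence $A'<\frac12$. ∎

We now turn to the Lyapunov exponents and assume $\kappa=2a-R/2>0$. We follow the method of monotone quadratic forms [9,10]. At a crossing, let $N^-$ be the exit form of the preceding passage and $N^+$ the entrance form of the next one. Let $r^\pm$ be the corresponding radii, and define

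$$Q^\pm=J\cdot V\pm\frac{a|V|^2+r^\pm N^\pm}{s},\qquad D=\frac{|V|^2}{s}.$$

Where no passage is specified we take $N^\pm=0$. An index $k$ denotes the value after $k$ steps of $T$. Lemmas 1 and 2 say that

$$Q_k^+-Q_k^-\ge\kappa D_k,\qquad Q_{k+1}^-\ge Q_k^+. \tag{7}$$

We also need the following bounds, in which $C(s)$ is bounded when $s$ is bounded away from zero:

$$\begin{gathered}\tfrac15\le s_{k+1}/s_k\le5,\qquad \big||J_{k+1}|-|J_k|\big|\le C\Big(\frac{|V_k|}{s_k}+\frac{|V_{k+1}|}{s_{k+1}}\Big),\\ Q^+_{k+1}-Q^+_k\le C(D_k+D_{k+1}),\qquad |J_k|\le C(s_k)\sum_{|j-k|\le1}|V_j|.\end{gathered} \tag{8}$$

The first is clear for $n\ge3$. For $n\le2$ it follows from $\cos\alpha=|\cos(\alpha'+2n\gamma)|\le(1+2n)\cos\alpha'$. The second and third follow from the tangent map and (3), since $2n\sin\varphi\le2\pi$ and $w\ge s$. For the fourth, (2) bounds $J_k\cdot e$ for both adjacent cylinders, and the sine of the angle between the two vectors $e$ is $s/w_1w_2\ge s$.

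**Lemma 3.** *If $s_0\ge s_*$ and $Q_0^+\ge c|u|^2>0$, then $Q_k^+\ge(s_*k)^\beta Q_0^+$ along any regular orbit segment. Here $\beta>0$ depends only on $c$, $s_*$ and the table.*

*Proof.* Put $S_k=\sum_{j=0}^k1/s_j$. By (7), $\sum_{j=0}^kD_j\le CQ_k^+$. By (8) and the Cauchy–Schwarz inequality, $|J_k|^2\le CS_kQ_k^+$. Together with $Q_k^+\le|J_k||V_k|+CD_k$, this gives $Q_k^+\le CS_k|V_k|^2$. Using (7) again, and $S_k\le6S_{k-1}$, we find

$$\ln\frac{Q_k^+}{Q_{k-1}^+}\ge\frac{\kappa D_k}{Q_k^+}\ge\frac{1}{Cs_kS_k}\ge\beta\ln\frac{S_k}{S_{k-1}}.$$

Sum over $k$ and use $S_k/S_0\ge s_*k$. ∎

At a point with regular future, let $\mathcal E^s$ be the linear space of vectors with $\sum_{k\ge0}D_k<\infty$. By (7), (8) and Lemma 3, these are exactly the vectors with $Q_k^+\le0$ for all $k\ge0$. For them,

$$|u|^2\le C(s)\sum_{k\ge0}D_k\le-C(s)\,Q_0^-\le C(s)\,|u||V|. \tag{9}$$

Thus $|u|^2$, $|V|^2$ and $-Q^-$ are comparable on $\mathcal E^s$, and $\dim\mathcal E^s\le2$. By (7), any limit of the pulled-back Lagrangian planes $\{V_k=0\}$ lies in $\mathcal E^s$. Hence $\mathcal E^s$ is a Lagrangian plane. By (9) and Fatou's lemma, it is continuous on the set of points with regular future. Time reversal gives a plane $\mathcal E^u$ at each point with regular past. On it $Q^-\ge0$, and $Q^+$ is comparable to $|u|^2$ and to $|V|^2$.

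On $\mathcal E^u$ the form $Q^+$ never decreases. By Lemma 3 it doubles within a bounded number of steps after each visit to a set $U=\{s\ge s_*\}$. Almost every orbit, and every regular periodic orbit of $T$, visits such a set with positive frequency. So $\mathcal E^u$ expands exponentially, and $\mathcal E^s$ does so in backward time. The return time is at most $C/s$ and hence integrable. Together with the derivative bounds below, this proves the hyperbolicity statements of Theorem 1.

Next we prove ergodicity. The ingredients are those of Sinai and Chernov [11] and of Liverani and Wojtkowski [10]: Hopf's argument, a bound on short invariant manifolds, and the alignment of singularities. We combine them by showing that an invariant set has locally finite perimeter, and then that its perimeter is zero.

To each crossing we assign the number

$$\rho=\sqrt w\,\min(\varphi-|\alpha|,\varphi-|\alpha'|),$$

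computed for the preceding passage. Differentiating (1) gives $|\delta\rho|\le C(D_{-1}+D_0)^{1/2}$. Thus

$$|\delta\rho|+|\delta s|\le C\sqrt{Q^+}\quad\text{on }\mathcal E^u, \tag{10}$$

with a constant independent of the point. In the coordinates $\varphi$, $\alpha$, axial velocity and axial position, $\mu$ has density $rw\sin\varphi$. The same holds with $\alpha'$ in place of $\alpha$. Consequently

$$\mu\{\rho<\varepsilon\}\le C\varepsilon,\qquad \mu\{\rho<\varepsilon,\ s<\hat s\}\le o(1)\,\varepsilon\quad(\hat s\to0), \tag{11}$$

uniformly in $\varepsilon$.

The singular set of $T^{\pm1}$ consists of $\{s=0\}$ and the points whose adjacent passage meets a ridge. By (1), the first two derivatives of $T^{\pm1}$ are bounded by a power of $C/(s\varphi)$. The distance to the singular set is at most $C\min(s^2,\varphi^2)$. It is at least a constant times a power of the corresponding $\rho$, since $s,\varphi\ge\rho^2/C$ and the gradient of $\rho$ is therefore polynomially bounded in $1/\rho$. So the derivatives grow at most like an inverse power of that distance. By (11), the $\varepsilon$-neighborhood of the singular set has measure $O(\varepsilon^c)$ for some $c>0$, and $\ln^+\|DT^{\pm1}\|$ is integrable.

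These are the hypotheses of Katok and Strelcyn [12]. Under them, a map with a smooth invariant measure and nonzero exponents has local stable and unstable manifolds almost everywhere, and these families are absolutely continuous. If all its powers are ergodic, it is a K-system and hence Bernoulli [12,13].

By the unstable manifold of a point we mean the maximal connected extension of its local manifold through points with regular past. It is tangent to $\mathcal E^u$, so it is locally a graph $X=\Phi^u(P)$ with slope at most $C(s)$. Let $B^u_\varepsilon$ be the set of points around which it contains no such graph over a disc of radius $\varepsilon$. Define $B^s_\varepsilon$ likewise.

**Lemma 4.** *For $U=\{s\ge s_*\}$ one has $\mu(U\cap B^u_\varepsilon)\le C(s_*)\varepsilon$. Given $\eta>0$, every compact set of points with regular past has a neighborhood $O$ such that $\mu(O\cap B^u_\varepsilon)\le\eta\varepsilon$ for small $\varepsilon$. The time-reversed statements hold for $B^s_\varepsilon$.*

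*Proof.* Take a typical $\xi\in U$. Lift a radial segment of length $\varepsilon$ in the $P$-plane, as far as possible, to a curve $\Gamma$ in the unstable manifold of $\xi$. Let $L_k$ be the length of $T^{-k}\Gamma$ in the metric $\sqrt{Q^+}$. Then $L_k\le L_0\le C\varepsilon$. By (10), $s$ and $\rho$ vary by at most $CL_k$ on $T^{-k}\Gamma$.

Let $j$ be the number of points among $\xi,\dots,T^{-k}\xi$ that lie in $U$. For small $\varepsilon$, Lemma 3 applies along the whole curve and gives

$$L_k\le C\varepsilon\,2^{-cj},\qquad\text{and}\qquad L_k\le C(\hat s)\,\varepsilon\,k^{-\beta(\hat s)/2}\quad\text{if }s(T^{-k}\xi)\ge\hat s. \tag{12}$$

Suppose that, for every $k\ge0$, $\rho(T^{-k}\xi)$ exceeds a suitable constant times the smaller applicable bound in (12). Then each $T^{-k}\Gamma$ stays away from the singular set. Since $L_k\to0$, recurrence places some $T^{-k}\Gamma$ well inside the local manifold of $T^{-k}\xi$. The lift can therefore be continued, and $\xi\notin B^u_\varepsilon$.

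For fixed $j$, the point $\xi$ is determined by $T^{-k}\xi$ as its $j$-th visit to $U$. By invariance of $\mu$ and (11), the points at which the supposition fails have measure at most $\sum_jC\varepsilon2^{-cj}$. This proves the first claim.

The points at which it fails for some $k>k_0$ have measure at most

$$\varepsilon\sum_j\Big[o(1)\,2^{-cj}+C\min\big(2^{-cj},\,C(\hat s)k_0^{-\beta(\hat s)/2}\big)\Big].$$

This is below $\eta\varepsilon$ if we first choose $\hat s$ small and then $k_0$ large. The finitely many functions $\rho\circ T^{-k}$ with $k\le k_0$ are bounded below near the given compact set. They contribute nothing there for small $\varepsilon$. ∎

Let $\chi$ be the indicator function of a set that is invariant under a power of $T$. By Hopf's argument and absolute continuity, $\chi(\xi)=\chi(\xi')$ for almost every pair such that the stable manifold of $\xi$ meets the unstable manifold of $\xi'$ transversally.

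Lemma 1 involves only the velocity. So any unstable graph and any stable graph in the same component of $M$ satisfy, at equal $P$,

$$\delta P\cdot(D\Phi^u-D\Phi^s)\,\delta P\ge\kappa|\delta P|^2.$$

Thus $\Phi^u-\Phi^s$ is strongly monotone. If the graphs contain points of $U$ at distance at most $\varepsilon$, and extend over discs of radius $C(s_*)\varepsilon$ around them, then they meet transversally. Lemma 4 now gives

$$\int_U|\chi(\xi+\mathbf z)-\chi(\xi)|\,d\mu\le C|\mathbf z|$$

for almost all small $\mathbf z\in\mathbb R^4$. By continuity of translations in $L^1$, this holds for all small $\mathbf z$.

Hence $\chi$ has locally bounded variation, and $\nabla\chi=\nu\,|\nabla\chi|$ is a locally finite measure with $|\nu|=1$. By De Giorgi's structure theorem [14], $|\nabla\chi|$ is three-dimensional Hausdorff measure on a countably rectifiable set with normal $\nu$. In particular, on any smooth hypersurface, $\nu$ is normal to that hypersurface $|\nabla\chi|$-almost everywhere.

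Let $u$ be the vector dual to $\nu$ under the symplectic form. We claim that, $|\nabla\chi|$-almost everywhere and for an admissible $N^+$,

$$Q^+(u)\le0\quad\text{and}\quad V\ne0. \tag{13}$$

Consider first a compact set $\mathcal K$ of points with regular future. Let $\mathbf z(\xi)\in\mathcal E^s$ be a continuous unit vector field on it. Fix $U$ with $\mathcal K$ in its interior. Given $\eta>0$, take $O\subset U$ from the stable version of Lemma 4. Choose a fine cubic grid whose faces are $|\nabla\chi|$-null. Let $O_i\subset O$ be the open cubes that meet $\mathcal K$, and let $\mathbf z_i$ be a value of the field in $O_i$. If the grid is fine enough, $\mathbf z_i$ is within $\eta$ of the field on $\mathcal K\cap O_i$. It is also within $\eta$ of $\mathcal E^s$ at all points near $O_i$ with regular future.

If $\xi\in O_i\setminus B^s_{C\varepsilon}$, then $\xi+\varepsilon\mathbf z_i$ lies within $C\eta\varepsilon$ of the stable graph of $\xi$. Its unstable manifold meets that graph unless $\xi+\varepsilon\mathbf z_i\in B^u_{C'\eta\varepsilon}$. The same holds for vectors close to $\mathbf z_i$, so the exceptional pairs in Hopf's argument can be disregarded as before.

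Integrate the difference quotients of $\chi$ over compact subsets of the disjoint cubes and let $\varepsilon\to0$. The two parts of Lemma 4 give $\sum_i|\mathbf z_i\cdot\nabla\chi|(O_i)\le C\eta$. Hence

$$\int_{\mathcal K}|\mathbf z\cdot\nu|\,d|\nabla\chi|\le C\eta,$$

with $C$ independent of $\eta$. So $\nu$ annihilates $\mathcal E^s$ almost everywhere on $\mathcal K$. Since $\mathcal E^s$ is Lagrangian, $u\in\mathcal E^s$, and (13) follows.

The remaining points reach a ridge after finitely many regular reflections. They lie on countably many smooth hypersurfaces, each a symplectic preimage of the set of lines that meet a ridge. Almost everywhere on these, $u$ spans the characteristic direction. At the ridge this direction is $J=0$, $V\parallel e$. There are two cases.

(i) The ridge is met on entering a cylinder. Then at the last crossing $Q^+=0$ with $N^+=0$, and $V\ne0$.

(ii) The ridge is met on leaving. Then the passage has $\alpha'=-\varphi$, so $N'=0$, and Lemma 2 gives $Q^+\le0$ at the last crossing. If $V$ vanished there, $J\cdot V$ would vanish at both ends of the passage. But (3) would give $\mathcal C=(\sigma+\sin\varphi)E'^2>0$. So again $V\ne0$.

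In both cases (7) gives $Q^+<0$, and hence $V\ne0$, at all earlier crossings. This proves (13).

Time reversal gives $Q^-(u)\ge0$ almost everywhere. Together with (13) this contradicts (7), unless $\nabla\chi=0$. Therefore $\chi$ is constant on each of the connected sets $M_\pm$. All powers of $T^2$ are thus ergodic on $M_+$, and $T^2$ is Bernoulli there. The flow is ergodic because almost every trajectory crosses $M_+$. Both properties pass to factors [15], and Theorem 1 is proved.

Let us finally turn to shorter distances and prove Theorem 2. By symmetry and scaling, take $r_1=R=1$ and $h=2a\in(0,\frac13)$. The orbits we construct run almost parallel to the axis of the lower cylinder.

By (1), the function $G(p,q,p')=2nrw\sin\varphi$ generates a passage: $\partial_pG=x$, $\partial_{p'}G=-x'$, and $-\partial_qG$ is the displacement along the axis. For $n=1$ it equals $r|v-v'|$. A flight through the box is generated in the same way by $hs$.

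We look for an orbit with two lower passages. Passage $A$ has $n=3$ and axial velocity $q_A>0$, enters at $x>0$, and takes $p_1$ to $p_2$. Passage $B$ has $n=1$ and axial velocity $-q_B<0$, enters at $x<0$, and takes $p_2$ to $p_1$. The two upper passages have one reflection each. For integers $m_A,m_B$ put

$$W(p_1,p_2,q_A,q_B)=\sum G+h\sum s+4r_2(m_Aq_A+m_Bq_B),$$

where the sums run over the four passages and the four flights. The equations $\nabla W=0$ say that successive positions match, modulo $4r_2$ in $y$. A critical point at which the inequalities in (1) are strict is therefore a regular periodic orbit.

We use the standard relation between action and stability (cf. [16]). Let $H(\vartheta)$ be the $4\times4$ Hermitian Hessian of $-W$ on variations that acquire a factor $e^{i\vartheta}$ per period. A null vector solves the linearized matching equations, so $e^{i\vartheta}$ is then a multiplier. It suffices to find orbits with $\det H(0)<0<\det H(\pi)$.

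Put $p_i=\varepsilon\hat p_i$ and $w_{A,B}=\varepsilon\omega_{A,B}$. Choose the integers so that $4r_2\varepsilon m_{A,B}\to\Lambda_{A,B}>0$ as $\varepsilon\to0$. Each upper passage contributes $2r_2+O(\varepsilon^2)$. After subtraction of a constant, $W/\varepsilon$ converges locally in $C^2$ to

$$W_0=\sum_{A,B}\Big[\omega\,(2n\sin\varphi+h\cos\alpha+h\cos\alpha')-\tfrac12\Lambda\omega^2\Big].$$

Take $\hat p_1=\hat p_2=1$, $\alpha_A'=\alpha_A$ and $\alpha_B'=\alpha_B=-\arctan g$. This point is critical if

$$g=\frac{\cos\varphi_A/\cos\alpha_A-h\tan\alpha_A}{1+h}$$

and if, for each lower passage, we choose $\Lambda=(\ell+2h/\cos\alpha)/\omega$.

Let $z,z'$ be the relative variations of $\hat p$ before and after a lower passage. Put $z_\pm=(z\pm z')/2$, $\zeta=\delta\omega/\omega$ and $\tau=h/\cos\alpha-t$. Since $\delta\alpha=(z-\zeta)\tan\alpha$, the passage contributes

$$2\omega\Big[\tau\tan^2\!\alpha\;z_-^2+(\tau+2\sigma)\tan^2\!\alpha\,(z_+-\zeta)^2+(\tau+n\sin\varphi)\zeta^2\Big]$$

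to the Hessian of $-W_0$.

We evaluate this at $\alpha_A=\pi/4$, where $g=(1-h)/(1+h)\in(\frac12,1)$. The total coefficient of $\zeta^2$ is positive for both passages. Minimizing over $\zeta$ leaves $2k^+z_+^2+2k^-z_-^2$, with

$$k_A^-=2h-1,\qquad k_A^+=\frac{(3h-1)(1+h)}{1+3h},$$

$$k_B^-=\frac{(1-h)(1-h+2h^2)}{(1+h)^2},\qquad k_B^+=1-h.$$

For periodic variations the reduced Hessian is diagonal, with entries proportional to

$$k_A^++k_B^+=\frac{4h}{1+3h}>0,\qquad k_A^-+k_B^-=-\frac{2h(1-3h)}{(1+h)^2}<0.$$

For antiperiodic variations, $z_+$ and $z_-$ exchange roles in passage $B$. The entries become

$$k_A^-+k_B^+=h>0,\qquad k_A^++k_B^-=\frac{3h(1-h)}{1+3h}-\frac{2h(1-3h)}{(1+h)^2}>0.$$

The last inequality holds because $3(1-h)(1+h)^2>2>2(1-9h^2)$. The two determinants thus have the required signs.

Now fix $\alpha_A$ slightly below $\pi/4$. The signs persist and passage $A$ becomes regular. Passage $B$ is regular because $g<1$. The critical point of $W_0$ is nondegenerate, so it continues to a critical point of $W$ with the same signs for all small $\varepsilon$.

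It remains to check the upper passages. By (1), a nearly reversing reflection with small entrance and exit inclinations $\psi,\psi'$ to the horizontal is regular if $|\psi-\psi'|<2\min(\psi,\psi')$. This means that their ratio lies between $\frac13$ and $3$. Here the ratio tends to $\tan\alpha_A/g\in(1,2)$ or its inverse, so both passages are regular. Letting $\varepsilon\to0$ gives infinitely many distinct orbits, and Theorem 2 is proved.

In summary, the three-dimensional stadium is completely hyperbolic and ergodic once the distance between the cylinders exceeds half the larger radius. The least distance beyond which all regular periodic orbits through the midplane are hyperbolic lies between $R/3$ and $R/2$, whatever the ratio of the radii. We have not determined its exact value. Theorem 2 does not by itself exclude ergodicity at shorter distances, and neither theorem covers the case $a=0$ simulated in [4].
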